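\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\el}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title{A Short Proof of the Kronecker Criterion\\ for Invariant Nijenhuis Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

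\begin{abstract}
An invariant Nijenhuis $(1,1)$-tensor on a homogeneous space $G/K$ of a compact Lie group defines a Poisson pencil on $T^*(G/K)$. For a generically locally free action, Lompert and Panasyuk proved that the reduction of this pencil by $G$ is Kronecker if and only if certain contractions of the Lie algebra $\g$ have the same index as $\g$. We give a short proof of their theorem. We attach a Lie bracket on $\g^\C$ to each member of the pencil, degenerate or not, and show that the corank of the reduced bivector is the dimension of a coadjoint stabilizer for this bracket. A dimension count then gives the criterion.

\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 37J35; 53D17; 53D25; 17B08.
\end{abstract}

\section{Introduction}

Many integrable geodesic flows on homogeneous spaces are obtained from compatible Poisson structures. By a theorem of Bolsinov~\cite{Bol}, the local Casimir functions of a Poisson pencil form a complete involutive family if the pencil is \emph{Kronecker}, i.e., if at a generic point all its nonzero complex members have the same rank. For invariant metrics on $G/K$ the relevant pencils live on the orbit space $T^*(G/K)/G$; see \cite{BJ,Myk,MP}. The main task in this method is to find the ranks of the finitely many exceptional members.

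Lompert and Panasyuk~\cite{LP} constructed such a pencil from a semisimple invariant Nijenhuis tensor $N$ on $G/K$, where $G$ is compact. Each eigenvalue $\lambda_i$ of $N$ determines a subalgebra $\check\g_i\subset\g$. Their main result \cite[Theorem~5.1]{LP} assumes that $G$ acts on $T^*(G/K)$ generically locally freely. It states that the reduced pencil is Kronecker if and only if
\[
\ind\big(\check\g_i\ltimes(\g/\check\g_i)\big)=\ind\g\qquad\text{for all } i.
\]
Their proof treats the generic members through momentum maps on a complexification of $T^*(G/K)$. For the exceptional members it describes the symplectic leaves, the stabilizers and momentum maps of these leaves, and the action of $G$ on the space of leaves \cite[Theorem~3.7 and Lemmas~4.8--4.10]{LP}. The contractions appear at the end, when the resulting count is recognized as the Ra\"is formula. We know of no other proof for general~$K$.

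In this paper we start from the contractions. We construct Lie algebras $\g_t$, $t\in\C^2$, all containing $\kk^\C$, which are isomorphic to $\g^\C$ for generic $t$ and to the complexified contractions for exceptional $t\ne0$. We then prove that the member $\Pi'_t$ of the reduced pencil satisfies
\begin{equation}\label{key}
\corank\Pi'_t|_{p(x)}=\dim\g_t^x .
\end{equation}
Here $x\in\kk^\perp=T^*_o(G/K)$ is a point of principal orbit type, $p(x)$ is its orbit, and $\g_t^x$ is its coadjoint stabilizer in $\g_t$. The formula holds for all complex $t$ at once, so no analysis of symplectic leaves is needed. It remains only to see that a generic $x\in\kk^\perp$ is regular for all the algebras $\g_t$ simultaneously.

The closest earlier argument is that of Panasyuk~\cite{Pan} for trivial $K$. There the pencil itself consists of Lie--Poisson structures. The brackets $A^{-1}[A\,\cdot,A\,\cdot]$, their degeneration to semidirect products, and the use of the codimension of the singular set all come from that paper; see also \cite{Bol} and \cite[Section~3]{PY}. For general $K$ the tensor $N$ need not come from a Nijenhuis operator on $\g$. Our observation is that the same brackets can still be used: they are quadratic in $t$, but linear modulo $\kk^\C$, and the reduction sees them only modulo~$\kk^\C$. The description of reduced brackets by skew-symmetric forms on a subspace of $\g/\kk$ is known for the canonical structure and for the pencils of \cite{MP}; see \cite[Section~2]{Myk}. Lemma~\ref{trans} below is a form of the fact, also used in \cite{LP}, that a momentum map is a submersion at the points where the action is locally free.

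In Section~\ref{s2} we define the algebras $\g_t$. Section~\ref{s3} contains three short lemmas on skew-symmetric forms and coadjoint stabilizers. Formula~\eqref{key} is proved in Section~\ref{s4} and the criterion, Theorem~\ref{main}, in Section~\ref{s5}. Section~\ref{s6} contains concluding remarks. No result of \cite{LP} is used in the proof. Besides textbook material we rely only on Kostant's classical Theorem~\ref{kostant}, which is needed in \cite{LP} as well.

Throughout, $G$ is a compact Lie group, $K\subset G$ is a closed subgroup, $\g$ and $\kk$ are their Lie algebras, and $o=eK$. The symbol $\perp$ denotes the annihilator. Real tensors are extended to complexifications by linearity. For a Lie algebra $\q$ and $x\in\q^*$ we write $\q^x$ for the kernel of the form $\langle x,[\cdot,\cdot]\rangle$, and we put
\[
\ind\q:=\min_{x\in\q^*}\dim\q^x,\qquad \Sing\q^*:=\{x\in\q^*\mid\dim\q^x>\ind\q\}.
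\]
The index does not change under complexification, and $\Sing\q^*$ is a proper algebraic subset of $\q^*$ invariant under the coadjoint action.

\section{Invariant Nijenhuis tensors and families of Lie algebras}\label{s2}

Let $N$ be a $G$-invariant semisimple $(1,1)$-tensor on $G/K$ with real spectrum $\{\lambda_1,\dots,\lambda_s\}$, the $\lambda_i$ being distinct. Assume that $N$ is \emph{Nijenhuis}, i.e., that its torsion
\[
[NX,NY]-N[NX,Y]-N[X,NY]+N^2[X,Y]
\]
vanishes. Let $D_i$ be the eigendistribution of $\lambda_i$, and let $\g_i\subset\g$ be the preimage of $(D_i)_o\subset\g/\kk$. On sections $X$ of $D_i$ and $Y$ of $D_j$ the torsion equals $(N-\lambda_i)(N-\lambda_j)[X,Y]$, so $D_i+D_j$ is involutive. Its preimage on $G$ is the left invariant distribution defined by $\g_i+\g_j$. Hence $\g_i+\g_j$ is a subalgebra for all $i,j$, including $i=j$.

Fix an invariant inner product on $\g$. Put $\m_0:=\kk$, and let $\m_i$ be the orthogonal complement of $\kk$ in $\g_i$ for $i\ge1$. Then
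\begin{equation}\label{dec}
\g=\m_0\oplus\m_1\oplus\dots\oplus\m_s,\qquad [\m_0,\m_j]\subset\m_j,\qquad [\m_i,\m_j]\subset\m_0+\m_i+\m_j .
\end{equation}
For $1\le i\le s$ define a subalgebra of $\g$ and the corresponding contraction by
\[
\check\g_i:=\kk+\sum_{j\ne i}\g_j=\bigoplus_{0\le j\le s,\ j\ne i}\m_j,\qquad \q_i:=\check\g_i\ltimes(\g/\check\g_i).
\]
Here $\g/\check\g_i$ is an abelian ideal on which $\check\g_i$ acts by $\ad$.

Given $t=(t_1,t_2)\in\C^2$, put $c_0:=1$ and $c_i:=t_1+t_2\lambda_i$ for $i\ge1$. Let $A_t$ be the operator on $\g^\C$ equal to $c_i\operatorname{Id}$ on $\m_i^\C$, $0\le i\le s$. It is the identity on $\kk^\C$ and induces $t_1+t_2N_o$ on $(\g/\kk)^\C$. We call $t$ \emph{exceptional} if $A_t$ is not invertible. The exceptional values are the multiples of $\tau_i:=(-\lambda_i,1)$, $1\le i\le s$, and at $t=\tau_i$ only the number $c_i$ vanishes.

For nonexceptional $t$ consider the Lie bracket
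\begin{equation}\label{br}
[\xi,\eta]_t:=A_t^{-1}[A_t\xi,A_t\eta].
\end{equation}
If $\xi\in\m_i$ and $\eta\in\m_j$, then $[\xi,\eta]_t$ is obtained from $[\xi,\eta]$ by multiplying the $\m_l$-component by $c_ic_j/c_l$. By \eqref{dec} only $l=0,i,j$ occur, and the respective factors are
\begin{equation}\label{fac}
c_ic_j\quad(l=0),\qquad c_j\quad(l=i),\qquad c_i\quad(l=j).
\end{equation}
They are polynomial in $t$. Hence $[\cdot,\cdot]_t$ extends to all $t\in\C^2$, and by continuity it remains a Lie bracket.

\begin{Definition}
For $t\in\C^2$ we denote by $\g_t$ the space $\g^\C$ with the bracket $[\cdot,\cdot]_t$. In particular, $\g_{(1,0)}$ is $\g^\C$ with its original bracket.
\end{Definition}

\begin{Lemma}\label{fam}
The Lie algebras $\g_t$ have the following properties.
\begin{enumerate}\itemsep=0pt
\item[$1)$] For all $t\in\C^2$, $\kappa\in\kk^\C$ and $\xi,\eta\in\g^\C$ we have $[\kappa,\eta]_t=[\kappa,\eta]$ and
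\[
[\xi,\eta]_t\equiv[A_t\xi,\eta]+[\xi,A_t\eta]-A_t[\xi,\eta]\pmod{\kk^\C}.
\]
\item[$2)$] For nonexceptional $t$ the map $A_t\colon\g_t\to\g^\C$ is an isomorphism, and $\g_{\tau_i}\cong\q_i^\C$.
\item[$3)$] $\ind\g_t\ge\ind\g$ for all $t$. In particular, $\ind\q_i\ge\ind\g$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first equality in item~1 holds because $[\m_0,\m_j]\subset\m_j$ and $c_0=1$. The congruence holds because for $l=i,j$ the factor in \eqref{fac} equals $c_i+c_j-c_l$.

The first claim of item~2 is \eqref{br}. Now let $t=\tau_i$, so that $c_i=0$. By \eqref{fac}, $\check\g_i^\C$ is a subalgebra of $\g_t$, and $A_t$ maps it isomorphically onto $\check\g_i^\C$ with the original bracket. Also by \eqref{fac}, $[\m_i,\m_i]_t=0$, and for $\xi\in\check\g_i^\C$, $\eta\in\m_i^\C$ the element $[\xi,\eta]_t$ is the $\m_i$-component of $[A_t\xi,\eta]$. Thus $\xi+\eta\mapsto(A_t\xi,\eta+\check\g_i^\C)$ is an isomorphism $\g_t\to\q_i^\C$.

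For fixed $x$ the rank of $\langle x,[\cdot,\cdot]_t\rangle$ is at most $\dim\g-\ind\g$ for nonexceptional $t$, hence by continuity for all $t$. This proves item~3.
\end{proof}

\section{Skew-symmetric forms, indices, and singular sets}\label{s3}

The first lemma is standard linear algebra.

\begin{Lemma}\label{lin}
Let $B$ be a skew-symmetric form on a finite-dimensional space, $L$ an isotropic subspace, and $L^B$ the $B$-orthogonal complement of $L$. Then the form induced by $B$ on $L^B/L$ has corank $\dim\ker B-\dim(L\cap\ker B)$.
\end{Lemma}

\begin{proof}
We have $(L^B)^B=L+\ker B\subset L^B$. So the kernel of the induced form is $(L+\ker B)/L$.
\end{proof}

The next lemma is the Ra\"is formula \cite{Rais}, in the version that we need.

\begin{Lemma}\label{rais}
Let $V$ be a finite-dimensional module over a Lie algebra $\h$. For $a\in V^*$ let $\h^a$ be the stabilizer of $a$, and let $\codim\mathcal O_a:=\dim V-\dim(\h\cdot a)$ be the codimension of its orbit. Then
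\[
\ind(\h\ltimes V)=\min_{a\in V^*}\big(\ind\h^a+\codim\mathcal O_a\big).
\]
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{lin} to $L=V$ and to the form $B$ on $\h\ltimes V$ defined by $(b,a)\in\h^*\oplus V^*$. Here $L^B=\h^a\oplus V$ and $L\cap\ker B=(\h\cdot a)^\perp$, and the form induced on $L^B/L=\h^a$ is $\langle b,[\cdot,\cdot]\rangle$. Thus $\dim\ker B$ is the corank of this form on $\h^a$ plus $\codim\mathcal O_a$. Take the minimum over $b$ and then over $a$.
\end{proof}

\begin{Lemma}\label{trans}
Let $\q$ be a complex Lie algebra and $\el\subset\q$ a subalgebra. Consider the Zariski open subset $\Omega:=\{x\in\el^\perp\mid\el\cap\q^x=0\}$ of $\el^\perp$. Then
\[
\codim_{\el^\perp}(\Omega\cap\Sing\q^*)\ge\codim_{\q^*}\Sing\q^*,
\]
where the empty set has infinite codimension.
\end{Lemma}

\begin{proof}
Let $Q$ be a complex Lie group with Lie algebra $\q$. Define $\Phi\colon Q\times\Omega\to\q^*$ by $\Phi(g,x)=\Ad^*_gx$. The image of its differential at $(e,x)$ is $\ad^*_\q x+\el^\perp$, whose annihilator is $\q^x\cap\el=0$. By equivariance, $\Phi$ is a holomorphic submersion everywhere. Taking the preimage under a submersion does not lower the codimension of an analytic set, and $\Phi^{-1}(\Sing\q^*)=Q\times(\Omega\cap\Sing\q^*)$.
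\end{proof}

\begin{Theorem}[Kostant \cite{Kos}]\label{kostant}
If $\q$ is a complex reductive Lie algebra, then $\codim_{\q^*}\Sing\q^*\ge3$.
\end{Theorem}

\section{The reduced bi-Poisson structure}\label{s4}

Let $M:=T^*(G/K)$, let $\theta$ be the Liouville form on $M$, and put $\omega:={\rm d}\theta$ and $\Pi:=\omega^{-1}$. Regard the transpose $N^{\mathsf T}$ as a map $M\to M$. Following \cite{LP,Tur}, define
\[
\omega_1:=\big(N^{\mathsf T}\big)^*\omega,\qquad\widetilde N:=\omega^{-1}\circ\omega_1,\qquad\Pi_1:=\widetilde N\circ\Pi.
\]
The tensor $\widetilde N$ is the \emph{cotangent lift} of $N$. The bivectors $\Pi$ and $\Pi_1$ are $G$-invariant. They are known to form a Poisson pair (\cite{Tur}, \cite[Lemma~4.7]{LP}), but we shall only compute ranks and do not need this fact.

Let $H$ be a principal stabilizer of the action of $G$ on $M$, and let $M_H$ be the set of points whose stabilizers are conjugate to $H$. This set is open and dense, and the projection $p\colon M_H\to M_H/G$ is a submersion onto a manifold \cite[Section~2.8]{DK}. From now on we assume that the action is \emph{generically locally free}, i.e., that $H$ is finite.

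We identify $T^*_o(G/K)$ with $\kk^\perp\subset\g^*$. Every $G$-orbit in $M$ meets $\kk^\perp$, and the stabilizer of $x\in\kk^\perp$ has Lie algebra $\kk\cap\g^x$. Therefore
\begin{equation}\label{free}
\kk\cap\g^x=0\qquad\text{for all } x\in\kk^\perp\cap M_H .
\end{equation}

\begin{Definition}
The \emph{reduced bi-Poisson structure} on $M_H/G$ is the family
\[
\Pi'_t:=t_1\,p_*\Pi+t_2\,p_*\Pi_1,\qquad t\in\C^2 .
\]
It is \emph{Kronecker at a point} if the corank of $\Pi'_t$ on the complexified cotangent space at this point is the same for all $t\ne0$.
\end{Definition}

\begin{Lemma}\label{cor}
For all $x\in\kk^\perp\cap M_H$ and $t\in\C^2$ we have $\corank\Pi'_t|_{p(x)}=\dim\g_t^x$.
\end{Lemma}

\begin{proof}
Put $\omega_t:=t_1\omega+t_2\omega_1$. If $\alpha=\omega(v,\cdot)$ and $\beta=\omega(w,\cdot)$, then by the definition of $\Pi_1$
\[
\langle\beta,(t_1\Pi+t_2\Pi_1)\alpha\rangle=-\omega_t(v,w).
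\]
The cotangent space to $M_H/G$ at $p(x)$ is the annihilator of $T_x(Gx)$. The form $\omega$ identifies it with the $\omega$-orthogonal complement $Z$ of $T_x(Gx)$. So we have to find the corank of $\omega_t$ on~$Z^\C$.

The map $\sigma\colon G\times\kk^\perp\to M$, $\sigma(g,y):=g\cdot y$, is a surjective submersion with fibers $\{(gk,y\circ\Ad_k)\mid k\in K\}$. If $\vartheta$ denotes the left Maurer--Cartan form of $G$, then
\[
\sigma^*\big(t_1\theta+t_2\big(N^{\mathsf T}\big)^*\theta\big)=\langle y,A_t\vartheta\rangle .
\]
We differentiate this equality, using ${\rm d}\vartheta(\xi,\eta)=-[\xi,\eta]$. For tangent vectors $(\xi,u),(\eta,v)\in\g\times\kk^\perp$ at $(e,x)$ we get
\begin{equation}\label{om}
(\sigma^*\omega_t)\big((\xi,u),(\eta,v)\big)=\langle u,A_t\eta\rangle-\langle v,A_t\xi\rangle-\langle x,A_t[\xi,\eta]\rangle .
\end{equation}
Since $T_x(Gx)=\sigma_*(\g\times0)$, formula \eqref{om} with $t=(1,0)$ shows that $\sigma_*(\xi,u)\in Z$ if and only if $u=x\circ\ad\xi$. This covector lies in $\kk^\perp$ exactly when $\xi$ belongs to
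\[
E:=\{\xi\in\g\mid\langle x,[\xi,\kk]\rangle=0\}.
\]
Moreover, $\ker\sigma_*=\{(\kappa,x\circ\ad\kappa)\mid\kappa\in\kk\}$. Thus $\xi\mapsto\sigma_*(\xi,x\circ\ad\xi)$ induces an isomorphism $E/\kk\to Z$. By \eqref{om} and Lemma~\ref{fam}(1), it turns $\omega_t$ into the form
\[
\big\langle x,[\xi,A_t\eta]+[A_t\xi,\eta]-A_t[\xi,\eta]\big\rangle=\langle x,[\xi,\eta]_t\rangle .
\]

Now apply Lemma~\ref{lin} to the form $B=\langle x,[\cdot,\cdot]_t\rangle$ on $\g^\C$ and to $L=\kk^\C$. Brackets with elements of $\kk^\C$ do not depend on $t$. Hence $L$ is isotropic, $L^B=E^\C$, and $L\cap\ker B=(\kk\cap\g^x)^\C$, which vanishes by \eqref{free}. The required corank is therefore $\dim\ker B=\dim\g_t^x$.
\end{proof}

\section{The criterion of kroneckerity}\label{s5}

The equivalence of conditions (a), (c) and (d) below is \cite[Theorem~5.1]{LP}.

\begin{Theorem}\label{main}
Let $G$ be a compact Lie group and $K$ a closed subgroup such that $G$ acts on $M=T^*(G/K)$ generically locally freely. Let $N$ be a $G$-invariant semisimple Nijenhuis $(1,1)$-tensor on $G/K$ with real spectrum $\{\lambda_1,\dots,\lambda_s\}$. Then there is a $G$-invariant open dense set $W\subset M_H$ such that for all $z\in W$ and $t\in\C^2\setminus\{0\}$
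\begin{equation}\label{ranks}
\corank\Pi'_t|_{p(z)}=
\begin{cases}
\ind\big(\check\g_i\ltimes(\g/\check\g_i)\big)&\text{if } t_1+t_2\lambda_i=0,\\
\ind\g&\text{if $t$ is not exceptional}.
\end{cases}
\end{equation}
Moreover, the following conditions are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$(a)$] the reduced bi-Poisson structure is Kronecker at every point of $p(W)$;
\item[$(b)$] it is Kronecker at some point of $p(W)$;
\item[$(c)$] $\ind\big(\check\g_i\ltimes(\g/\check\g_i)\big)=\ind\g$ for $i=1,\dots,s$;
\item[$(d)$] for each $i=1,\dots,s$ there exists $a_i\in(\g/\check\g_i)^*$ whose stabilizer algebra $\check\g_i^{\,a_i}$ and orbit $\mathcal O_{a_i}$ under the action of $\check\g_i$ satisfy
\[
\ind\check\g_i^{\,a_i}+\codim_{(\g/\check\g_i)^*}\mathcal O_{a_i}=\ind\g .
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $X:=(\kk^\perp)^\C$ and $d:=\dim X$. By Lemma~\ref{fam}(1), the set
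\[
\Omega:=\{x\in X\mid\kk^\C\cap\g_t^x=0\}
\]
does not depend on $t$, and by \eqref{free} it contains $\kk^\perp\cap M_H$. Let $S_t:=\Omega\cap\Sing\g_t^*$. Lemma~\ref{trans} and Theorem~\ref{kostant} give
\[
\dim S_{\tau_i}\le d-1,\qquad\dim S_{(1,0)}\le d-3 .
\]
For nonexceptional $t$ the isomorphism $A_t\colon\g_t\to\g_{(1,0)}$ preserves $\kk^\C$, so $S_t=\{y\circ A_t\mid y\in S_{(1,0)}\}$. All these sets lie in the image of the polynomial map
\[
\C^2\times S_{(1,0)}\to X,\qquad(t,y)\mapsto y\circ A_t ,
\]
whose source has dimension at most $d-1$. Consequently there is a nonzero polynomial $F$ on $X$ that vanishes on $S_{\tau_1},\dots,S_{\tau_s}$ and on $S_t$ for all nonexceptional $t$.

The set $U:=\{x\in\kk^\perp\mid F(x)\ne0\}$ is open and dense in the real space $\kk^\perp$. If $x\in U\cap M_H$, then $\dim\g_t^x=\ind\g_t$ for every nonexceptional $t$ and for $t=\tau_1,\dots,\tau_s$. Rescaling $t$ does not change the corank of $\Pi'_t$, so Lemmas~\ref{cor} and~\ref{fam}(2) give \eqref{ranks} at $z=x$ for all $t\ne0$. Let $W$ be the interior of the set of all $z\in M_H$ at which \eqref{ranks} holds for all $t\ne0$. It is $G$-invariant and contains the open dense set $\sigma(G\times U)\cap M_H$. This proves the first assertion.

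The equivalence of (a), (b) and (c) is immediate from \eqref{ranks}. By Lemma~\ref{rais}, the minimum over $a_i$ of the left-hand side in (d) is $\ind\q_i$. By Lemma~\ref{fam}(3), this minimum is at least $\ind\g$. So the value $\ind\g$ is attained if and only if $\ind\q_i=\ind\g$, which shows that (c) and (d) are equivalent.
\end{proof}

\begin{Remark}
Suppose that the conditions of the theorem hold. Then $W$ consists of \emph{all} points over which the reduced structure is Kronecker of corank $\ind\g$, i.e.,
\[
W=G\cdot\big\{x\in\kk^\perp\cap M_H\mid\dim\g_t^x=\ind\g\ \text{for all } t\ne0\big\}.
\]
Indeed, by Lemmas~\ref{cor} and~\ref{fam}(3) the corank of $\Pi'_t$ is never less than $\ind\g$. The condition that it equal $\ind\g$ for all $t$ in the compact unit sphere of $\C^2$ is therefore open, and passing to the interior in the definition of $W$ removes nothing. If the conditions fail, then by (b) the reduced structure is not Kronecker on any nonempty open set.
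\end{Remark}

\section{Concluding remarks}\label{s6}

The statement in \cite{LP} assumes that $N$ is invertible, but the proof above does not use this. The reality of the spectrum is not essential either. For complex $\lambda_i$ one takes $\g_i$, $\check\g_i$ and $\m_i$ inside $\g^\C$, with $\m_i$ the intersection of $\g_i$ and the complexified orthogonal complement of $\kk$, and reads (c) and (d) over $\C$. The arguments are otherwise unchanged.

The exceptional coranks in \eqref{ranks} have a known geometric meaning. Suppose that $G$ is connected and that $\check\g_i$ is the Lie algebra of a closed subgroup $\check G_i$. Then $\ind\q_i-\ind\g$ is twice the complexity of $G^\C/\check G_i^\C$ (\cite[Proposition~9.3]{Pany}, see also \cite[Section~2]{PY}). In this case condition (c) says that all the spaces $G^\C/\check G_i^\C$ are spherical.

The applications of the criterion to the integrability of geodesic flows are given in \cite[Theorems~5.4 and~6.2]{LP}, and we do not repeat them here.

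\end{document}
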